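\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[A short proof of bifurcation for the Ginzburg--Landau equations]{A short proof of bifurcation for the Ginzburg--Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ginzburg--Landau equations, bifurcation theory, contraction principle}
\subjclass[2020]{35Q56, 53C07, 58E15, 58J55}

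\begin{document}

\begin{abstract}
	Nagy and Oliveira showed that, on a closed manifold with vanishing first Betti number, irreducible solutions of the Ginzburg--Landau equations bifurcate from the normal phase at every eigenvalue of the connection Laplacian. We give a short proof in which a single explicit contraction produces the connection, the section, and the coupling constant together. The solutions are smooth and the estimates hold in all Sobolev norms. We also show that the coupling constant can move in either direction, which corrects a sign condition in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a closed, oriented Riemannian manifold of dimension $N$, let $(\cL,h)$ be a Hermitian line bundle over it, and let $\tau,\kappa>0$. We take $h$ to be conjugate linear in its first argument. The \emph{Ginzburg--Landau energy} assigns to a unitary connection $\nabla$ and a section $\phi$ the number
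\begin{equation}\label{eq:energy}
	\frac12\int_X\Bigl(|F_\nabla|^2+|\nabla\phi|^2+\tfrac{\kappa^2}{2}\bigl(\tau-|\phi|^2\bigr)^2\Bigr)\,\mathrm{vol}_g .
\end{equation}
In terms of the current $j(\nabla,\phi):=i\im h(\nabla\phi,\phi)$, its critical points satisfy the \emph{Ginzburg--Landau equations}
\begin{subequations}\label{eq:gl}
\begin{align}
	\rd^*F_\nabla&=j(\nabla,\phi),\label{eq:gl1}\\
	\nabla^*\nabla\phi&=\kappa^2\bigl(\tau-|\phi|^2\bigr)\phi.\label{eq:gl2}
\end{align}
\end{subequations}
A solution is \emph{irreducible} if $\phi\not\equiv0$. The remaining ones are the \emph{normal phase solutions} $(\nabla^0,0)$, where $\rd^*F_{\nabla^0}=0$.

\smallskip

For $\kappa^2=\frac12$, minimizers of \eqref{eq:energy} are the subject of the theory of vortices; see \cite{JT80,B90}. Nonminimal solutions on trivial bundles were found by Pigati and Stern \cite{PS21}. Bifurcation from the normal phase was studied on flat tori by Tzaneteas and Sigal \cite{TS09}, and on surfaces of higher genus by Chouchkov, Ercolani, Rayan, and Sigal \cite{CERS20}.

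\smallskip

Nagy and Oliveira \cite{NO24} proved that when $H^1_{\mathrm{dR}}(X)=0$, bifurcation occurs in every dimension and at every eigenvalue, whatever its multiplicity. Their proof is the only one we know. It sets up a weak, projected form of the equations in Coulomb gauge and then makes three nested eliminations. The connection is eliminated by the Riesz representation theorem and an elliptic bootstrap, the part of $\phi$ orthogonal to the eigenspace by Schauder's theorem, and $\tau$ by a scalar equation. Each elimination yields an implicitly defined map, which must be estimated and shown to be continuous. What remains is a $1$-form on a complex projective space, and this has a zero because the Euler characteristic is not zero.

In this paper we keep that last idea and replace everything before it by one application of the contraction principle to an explicit polynomial map.

\subsection*{Summary of main results}

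We prove \cite[Main Theorem~1]{NO24} in the following form.

\begin{Mtheorem}\label{thm:main}
	Suppose that $H^1_{\mathrm{dR}}(X)=0$, and fix $\kappa>0$ and a normal phase solution $(\nabla^0,0)$ on $\cL$. Let $\lambda$ be an eigenvalue of $\Delta_0:=(\nabla^0)^*\nabla^0$, with eigenspace $K$.

	There is $t_0>0$ such that for every $t\in(0,t_0)$ one can find $\Phi_t\in K$ with $\|\Phi_t\|_{L^2}=1$, a smooth, coclosed, imaginary $1$-form $\cA_t$, a smooth section $\Psi_t\perp_{L^2}K$, and $\epsilon_t\in\rl$ with the following properties.
	\begin{enumerate}
		\item If
		\begin{equation}\label{eq:branch}
			(A_t,\phi_t,\tau_t):=\bigl(t^2\cA_t,\ t\Phi_t+t^3\Psi_t,\ \tfrac{\lambda}{\kappa^2}+t^2\epsilon_t\bigr),
		\end{equation}
		then $\tau_t>0$, and $(\nabla^0+A_t,\phi_t)$ is an irreducible solution of \eqref{eq:gl} with $\tau=\tau_t$.
		\item For each $t$, the triple $(\cA_t,\Psi_t,\epsilon_t)$ is determined by $\Phi_t$.
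		\item These triples form a bounded set in $L^2_l\times L^2_l\times\rl$ for every $l$, and in particular in $L^2_1\times(L^2_1\cap L^N)\times\rl$.
	\end{enumerate}
\end{Mtheorem}

\begin{remark}
	The statement printed in \cite{NO24} has $\epsilon_t\in\rl_+$, while the proof there bounds only $|\epsilon_t|$. Positivity has to be dropped in general: Theorem~\ref{thm:sign} shows that on the round sphere, for nontrivial $\cL$ and small $\kappa$, no such family has $\epsilon_t>0$ for all small $t$. It also shows that $\epsilon_t>0$ does hold, on any $X$ as above, when $\kappa$ exceeds an explicit constant. Every other assertion of the original theorem is contained in Main Theorem~\ref{thm:main}.
\end{remark}

The proof is short because we impose no constraints. We replace $\rd^*\rd$ by the invertible Hodge Laplacian and allow $\tau$ to be complex; both the Coulomb condition and $\tau>0$ then follow from the equations. Dividing \emph{both} fields by $t$ puts a factor of $t$ in front of every nonlinear term, so nothing needs to be eliminated in advance.

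These devices have precedents. The use of the full Laplacian is the Feynman gauge of electrodynamics. Conservation of the current is used to undo a projection in \cite[Proposition~5.1]{CERS20} and \cite[Lemma~2.2]{NO24}, and the reality of the pairing of \eqref{eq:gl2} with $\phi$ appears in \cite{TS09}. Rescaling by the amplitude is standard in bifurcation theory \cite{CR71}, as are complex parameters \cite{I76}. We use no results from these papers, and no abstract bifurcation theorem.

\subsection*{Organization of the paper}

Section~\ref{sec:GL} lists the textbook facts we need and removes the constraints. Section~\ref{sec:bif} proves Main Theorem~\ref{thm:main}. Section~\ref{ss:sign}, which is not needed for that proof, discusses the sign of $\epsilon_t$.

\section{Ginzburg--Landau theory without constraints}\label{sec:GL}

We keep the hypotheses of Main Theorem~\ref{thm:main}. Let $\ip{\cdot}{\cdot}$ be the $L^2$-product, conjugate linear in the first argument. Let $\Pi$ be the $L^2$-orthogonal projection onto $K$, and $S$ the $L^2$-unit sphere of $K$. Sobolev norms are defined using $\nabla^0$ and the Levi-Civita connection. Besides the contraction principle, we use three standard facts.

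\begin{itemize}
	\item \emph{Green's operators} \cite[Chapter~III, \S5]{LM89}. The space $K$ is finite dimensional and consists of smooth sections. There is an operator $G_\lambda$, with values in $K^\perp$, such that $(\Delta_0-\lambda)G_\lambda=G_\lambda(\Delta_0-\lambda)=1-\Pi$. Since $H^1_{\mathrm{dR}}(X)=0$, the Hodge Laplacian $\Delta=\rd^*\rd+\rd\rd^*$ on $1$-forms has an inverse $G$. Both $G_\lambda$ and $G$ are bounded from $L^2_l$ to $L^2_{l+2}$ for all $l\geqslant0$.
	\item \emph{Sobolev's theorems} \cite[Chapter~13]{T11}. Multiplication $L^2_l\times L^2_l\to L^2_l$ is bounded for $l>N/2$, and $L^2_l\subset C^m$ continuously for $l>m+N/2$.
	\item \emph{The Poincar\'e--Hopf theorem} \cite[\S6]{M65}. On a closed manifold with nonzero Euler characteristic, every smooth vector field has a zero. By uniform approximation, so does every continuous one.
\end{itemize}

Let $\nabla=\nabla^0+A$, where $A$ is an imaginary $1$-form, and write $A\cdot\nabla^0\phi:=\sum_m A(e_m)\nabla^0_{e_m}\phi$ in a local orthonormal frame. The Leibniz rule gives
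\begin{align}
	j(\nabla,\phi)&=j(\nabla^0,\phi)-|\phi|^2A,\label{eq:j}\\
	\nabla^*\nabla\phi&=\Delta_0\phi+(\rd^*A)\phi-2A\cdot\nabla^0\phi+|A|^2\phi,\label{eq:lap}\\
	\rd^*j(\nabla,\phi)&=i\im h(\nabla^*\nabla\phi,\phi).\label{eq:div}
\end{align}

\begin{lemma}\label{lem:free}
	Let $A$ and $\phi\not\equiv0$ be smooth, let $\nabla=\nabla^0+A$, and let $\tau\in\cx$. Suppose that
	\begin{equation}\label{eq:free}
		\Delta A=j(\nabla,\phi),\qquad\nabla^*\nabla\phi=\kappa^2\bigl(\tau-|\phi|^2\bigr)\phi.
	\end{equation}
	Then $\tau$ is real and positive, $\rd^*A=0$, and $(\nabla,\phi)$ solves \eqref{eq:gl}.
\end{lemma}

\begin{proof}
	Pairing the second equation with $\phi$ gives $\kappa^2\tau\|\phi\|_{L^2}^2=\|\nabla\phi\|_{L^2}^2+\kappa^2\|\phi\|_{L^4}^4$, so $\tau>0$. Hence $h(\nabla^*\nabla\phi,\phi)$ is real, and \eqref{eq:div} yields $\rd^*\rd\rd^*A=\rd^*\Delta A=0$. Pairing this with $\rd^*A$ gives $\rd\rd^*A=0$, and pairing that with $A$ gives $\rd^*A=0$. Therefore $\rd^*F_\nabla=\rd^*\rd A=\Delta A=j(\nabla,\phi)$.
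\end{proof}

\section{Bifurcating solutions through a contraction}\label{sec:bif}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
	Substitute
	\[
		A=ta,\qquad\phi=tu,\qquad\kappa^2\tau=\lambda+t\mu,
	\]
	where $t>0$ and $\mu\in\cx$. By \eqref{eq:j} and \eqref{eq:lap}, the system \eqref{eq:free} becomes
	\begin{subequations}\label{eq:scaled}
	\begin{align}
		\Delta a&=tJ,& J&:=j(\nabla^0,u)-t|u|^2a,\label{eq:scaled1}\\
		(\Delta_0-\lambda)u&=t(\mu u-R),& R&:=(\rd^*a)u-2a\cdot\nabla^0u+t\bigl(|a|^2+\kappa^2|u|^2\bigr)u.\label{eq:scaled2}
	\end{align}
	\end{subequations}
	Given $\Phi\in S$, we set $\mu:=\ip{\Phi}{R}$ and consider the fixed point equation
	\begin{equation}\label{eq:fix}
		(a,u)=(0,\Phi)+t\,T(t,\Phi,a,u),\qquad T:=\bigl(GJ,\ G_\lambda(\mu u-R)\bigr).
	\end{equation}

	First we solve \eqref{eq:fix} for all $\Phi$. Let $\cH_l:=L^2_l(iT^*X)\oplus L^2_l(\cL)$, and fix an integer $k>N/2+1$. The expressions $J$ and $R$ are real polynomials in $t$, $a$, $u$, and the first derivatives of $a$ and $u$. For $l\geqslant k$ multiplication is bounded on $L^2_{l-1}$, and the Green's operators gain two derivatives. Thus
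	\begin{equation}\label{eq:gain}
		T\colon\rl\times K\times\cH_l\longrightarrow\cH_{l+1}\qquad(l\geqslant k)
	\end{equation}
	is a continuous polynomial map, and so it is bounded and Lipschitz on bounded sets.

	Let $B\subset\cH_k$ be the closed ball about $0$ of radius $1+\max_{\Phi\in S}\|\Phi\|_{L^2_k}$. Let $C\geqslant1$ be both a bound and a Lipschitz constant for $T\colon[0,1]\times S\times B\to\cH_k$, and put $t_0:=1/(2C)$. For $t\in(0,t_0)$, the right side of \eqref{eq:fix} maps $B$ into itself and is a $\frac12$-contraction. It therefore has a unique fixed point $(a,u)\in B$, which depends continuously on $\Phi$. As $G_\lambda$ takes values in $K^\perp$, we have $\Pi u=\Phi$.

	By \eqref{eq:fix}, \eqref{eq:gain}, and induction on $l$, the fixed points lie in a bounded subset of every $\cH_l$; in particular, they are smooth. The first component of \eqref{eq:fix} now gives $a=O(t)$. Every term of $R$ contains a factor $a$, $\rd^*a$, or $t$, so $R$ and $\mu$ are $O(t)$ too, and the second component gives $u-\Phi=O(t^2)$. In summary,
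	\begin{equation}\label{eq:orders}
		a=O(t),\qquad u-\Phi=O(t^2),\qquad\mu=O(t),
	\end{equation}
	in every Sobolev norm and uniformly in $\Phi\in S$.

	Next we fix $t\in(0,t_0)$ and choose $\Phi$. Applying $\Delta$ and $\Delta_0-\lambda$ to the two components of \eqref{eq:fix}, and using $\Pi u=\Phi$, we get \eqref{eq:scaled1} and
	\[
		(\Delta_0-\lambda)u=t(\mu u-R)+tV(\Phi),\qquad V(\Phi):=\Pi R-\mu\Phi\in K.
	\]
	So it suffices to find a zero of the continuous map $V$. The definition of $\mu$ says that $\ip{\Phi}{V(\Phi)}=0$. If $z\in\cx$ and $|z|=1$, then replacing $(\Phi,a,u)$ by $(z\Phi,a,zu)$ preserves $B$, $J$, and $\mu$, and multiplies $R$ by $z$. By uniqueness, $(a,zu)$ is the fixed point belonging to $z\Phi$, whence $V(z\Phi)=zV(\Phi)$. The differential of the Hopf map $S\to\mathbb P(K)$ identifies $K\cap(\cx\Phi)^\perp$ with the tangent space at $\cx\Phi$. Hence $V$ descends to a continuous vector field on $\mathbb P(K)$. Since $\chi(\mathbb P(K))=\dim_\cx K\neq0$, there is $\Phi_t\in S$ with $V(\Phi_t)=0$.

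	Finally, let $(a,u)$ and $\mu$ belong to $(t,\Phi_t)$, and define
	\[
		\cA_t:=\frac at,\qquad\Psi_t:=\frac{u-\Phi_t}{t^2}\in K^\perp,\qquad\epsilon_t:=\frac{\mu}{\kappa^2t}.
	\]
	This triple is determined by $t$ and $\Phi_t$, and is bounded by \eqref{eq:orders}, which proves (2) and (3). The fields \eqref{eq:branch} solve \eqref{eq:free}, and $\phi_t\not\equiv0$ because $\Pi\phi_t=t\Phi_t$. By Lemma~\ref{lem:free}, $\cA_t$ is coclosed, $\epsilon_t$ is real, and (1) holds.
\end{proof}

\begin{remark}
	Property (2) is a true uniqueness statement. Let $t\in(0,t_0)$, and let $(\nabla^0+ta,tu)$ solve \eqref{eq:gl} for some $\tau$, with $\rd^*a=0$, $(a,u)\in B$, and $\Pi u=\Phi\in S$. Then \eqref{eq:scaled} holds, and pairing \eqref{eq:scaled2} with $\Phi$ forces $\mu=\ip{\Phi}{R}$. Applying $G$ and $G_\lambda$ gives \eqref{eq:fix}. Thus $\Phi$ determines $a$, $u$, and $\tau$ among all such solutions.
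\end{remark}

\begin{remark}
	If $\Delta_0$ has an eigenvalue $\lambda'<\lambda$, with unit eigensection $\xi$, then the second variation of \eqref{eq:energy} at $(\nabla^0+A_t,\phi_t)$ in the direction $(0,\xi)$ is $\lambda'-\lambda+O(t^2)$. For small $t$ the solution is then not even a local minimizer.
\end{remark}

\subsection{The direction of bifurcation}\label{ss:sign}

For $\Phi\in S$, let
\[
	j_\Phi:=j(\nabla^0,\Phi),\qquad\gamma(\Phi):=\frac{2\ip{j_\Phi}{Gj_\Phi}}{\|\Phi\|_{L^4}^4}.
\]
The function $\gamma$ is continuous and independent of $\kappa$. Since $G$ is positive, $\gamma(\Phi)\geqslant0$, with equality only if $j_\Phi=0$. A threshold of the following kind was found for the lowest eigenvalue on Riemann surfaces in \cite[Theorem~1.1]{CERS20}. Compare also \cite[Remark~3.1]{NO24}, where the expansion is stated without the factor $2$.

\begin{theorem}\label{thm:sign}
	Consider any family of weak solutions of \eqref{eq:gl} of the form \eqref{eq:branch}, with $\Phi_t\in S$, $\Psi_t\perp K$, and $\cA_t,\Psi_t$ bounded in $L^2_1\cap L^3$. Then
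	\begin{equation}\label{eq:eps}
		\epsilon_t=\|\Phi_t\|_{L^4}^4\bigl(1-\kappa^{-2}\gamma(\Phi_t)\bigr)+O(t^2).
	\end{equation}
	Consequently, for small $t$, we have $\epsilon_t>0$ if $\kappa^2>\max_S\gamma$, and $\epsilon_t<0$ if $\kappa^2<\min_S\gamma$. If $X$ is the round $2$-sphere and $\cL$ is nontrivial, then $\min_S\gamma>0$ for every $\lambda$.
\end{theorem}

The theorem applies to the family of Main Theorem~\ref{thm:main}. On the sphere $L^2_1\subset L^3$, so there it applies to every family with the bounds stated in \cite{NO24}.

\begin{proof}
	We omit the subscript $t$ and put $u=\Phi+t^2\Psi$. By \eqref{eq:div}, $j_\Phi$ is coclosed. As $\rd^*$ commutes with the Green's operator of $\Delta$, so is $Gj_\Phi$, and hence $\rd^*\rd Gj_\Phi=j_\Phi$. Equation \eqref{eq:gl1} reads $\rd^*\rd\cA=j(\nabla^0,u)-t^2|u|^2\cA$. Testing it against the smooth form $Gj_\Phi$ gives
	\[
		\ip{\cA}{j_\Phi}=\ip{j_\Phi}{Gj_\Phi}+O(t^2).
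	\]
	Equation \eqref{eq:gl2} is \eqref{eq:scaled2} with $a=t\cA$ and $\mu=\kappa^2t\epsilon$. Test it against $\Phi$ and take real parts. Since $\rd^*\cA$ is imaginary, we obtain
	\[
		\kappa^2\epsilon=\kappa^2\|\Phi\|_{L^4}^4-2\re\ip{\Phi}{\cA\cdot\nabla^0\Phi}+O(t^2)=\kappa^2\|\Phi\|_{L^4}^4-2\ip{\cA}{j_\Phi}+O(t^2).
	\]
	In both displays the errors are controlled by H\"older's inequality, since they are at most cubic in $\cA$ and $\Psi$, and at most quadratic when a derivative occurs. This proves \eqref{eq:eps}, and the assertions about signs follow from the compactness of $S$.

	On the round sphere $F_{\nabla^0}$ is a constant multiple of the area form, so it vanishes nowhere if $\cL$ is nontrivial. On the nonempty open set where $\Phi\neq0$, write $\nabla^0\Phi=\theta\otimes\Phi$. There $F_{\nabla^0}=\rd\theta$ and $j_\Phi=-i|\Phi|^2\im\theta$. If $j_\Phi=0$, then $\theta$ is real, so the imaginary form $F_{\nabla^0}$ vanishes on this set, a contradiction. Thus $\gamma$ is positive on the compact set $S$.
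\end{proof}

\end{document}
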